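\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title[Gleason--Kahane--\.Zelazko theorem for unbounded sets]{A Gleason--Kahane--\.Zelazko theorem for unbounded sets and applications to stability preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30C15; Secondary 46H05, 47B33, 47B38}

\begin{document}

\begin{abstract}
We prove a Gleason--Kahane--\.Zelazko theorem for linear functionals that are non-zero on the polynomials having no zeros in a possibly unbounded set $U$.
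We deduce that, if $U$ is a finitely connected domain that is not dense in the plane, then all linear operators preserving these polynomials are weighted composition operators or have rank at most one if and only if $U$ contains no half-plane.
For such domains this answers a question of Gibson and Lamoureux, who treated the bounded case.
We also obtain a result in several variables, and show that the criterion fails for infinitely connected domains.
\end{abstract}

\maketitle

\section{A Gleason--Kahane--\.Zelazko theorem for unbounded sets}\label{S:GKZ}

Given $E\subset\CC$, let $\cP(E)$ be the set of non-zero complex polynomials all of whose zeros lie in $E$. It includes the non-zero constants.
The Gleason--Kahane--\.Zelazko (GKZ) theorem \cite{Gl67,KZ68} has the following known counterpart for polynomials.
It can be obtained by the method of Roitman and Sternfeld \cite{RS81}; see also Gibson and Lamoureux \cite{GL15}.

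\begin{theorem}\label{T:bounded}
Let $E\subset\CC$ have bounded complement, and let $\Lambda:\CC[z]\to\CC$ be a linear functional such that $\Lambda(q)\ne0$ for all $q\in\cP(E)$.
Then $\Lambda$ is a multiple of a point evaluation.
\end{theorem}

Here the moments $\Lambda(z^k)$ grow at most exponentially, and the theory of entire functions applies.
When the complement of $E$ is unbounded, no estimate of the moments is available at the outset.
Nevertheless we have the following result.

\begin{theorem}\label{T:GKZ}
Let $E$ be a closed subset of $\CC$ such that:
\begin{itemize}
\item[(E1)] $E$ contains an open disk $D$;
\item[(E2)] $E$ has an unbounded connected component;
\item[(E3)] $E$ is not contained in any half-plane.
\end{itemize}
Let $\Lambda:\CC[z]\to\CC$ be a linear functional such that $\Lambda(q)\ne0$ for all $q\in\cP(E)$ or, more generally, such that
\begin{equation}\label{E:weak}
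\Lambda(q)\ne0\ \Rightarrow\ \Lambda((z-b)q)\ne0\qquad(q\in\cP(E),~b\in D).
\end{equation}
Then there exist $c,w\in\CC$ such that $\Lambda(p)=cp(w)$ for all $p\in\CC[z]$.
\end{theorem}

\begin{remarks}
(i) Condition (E3) is necessary. If $E$ lies in a half-plane, then by reflecting in its boundary we find points $x\notin E$ and $y\ne x$ such that
\begin{equation}\label{E:reflect}
|q(y)|\le|q(x)|\qquad(q\in\cP(E)),
\end{equation}
and the functional $p\mapsto 2p(x)+p(y)$ is non-zero on $\cP(E)$.
We shall see in \S\ref{S:other} that (E2) cannot be omitted either.

(ii) Our starting point is the device that Mashreghi and Ransford \cite{MR15} used to prove their GKZ-theorem for modules: one studies $\Lambda$ through the whole family of functionals $p\mapsto\Lambda(qp)$, each of which inherits the hypothesis.
In \cite{MR15}, the classical theorem is applied to each member of the family.
We have no Banach algebra to which it could be applied, and use the family instead to produce the missing estimates.
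\end{remarks}

The proof requires some notation and three lemmas.
Write $\DD$ for the open unit disk, $\TT$ for the unit circle, and $\CC^*:=\CC\setminus\{0\}$.
After an affine change of variable, we may suppose that $D=\DD$. Then \eqref{E:weak} is equivalent to
\begin{equation}\label{E:ineq}
|\Lambda(q)|\le|\Lambda(zq)|\qquad(q\in\cP(E)).
\end{equation}
Let $\cA$ be the set of all linear functionals satisfying \eqref{E:ineq}. It is closed under pointwise limits.
If $\Lambda\in\cA$ and $q\in\cP(E)$, then the functional $\Lambda_q(p):=\Lambda(qp)$ also belongs to $\cA$.

Given $\Lambda\in\cA$, we set
\[
Q(p):=\Lambda(p)\Lambda(z^2p)-\Lambda(zp)^2\qquad(p\in\CC[z]).
\]
If $Q(p)\ne0$, then $Q((z-a)^jp)$ is a non-zero polynomial in $a$, since the coefficient of $a^{2j}$ is $Q(p)$. The analogous statement holds for $\Lambda$. Also
\begin{equation}\label{E:Q}
Q(q)\ne0\ \Rightarrow\ \Lambda((z-a)(z-b)q)\ne0\qquad(q\in\cP(E),~a\in E,~b\in\DD).
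\end{equation}
Indeed, if the last expression vanishes, then \eqref{E:weak} gives $\Lambda((z-a)q)=0$, hence also $\Lambda(z(z-a)q)=0$, and these two equations imply that $Q(q)=0$.

Fix an unbounded component $\Gamma$ of $E$ and a number $R_0>\dist(0,\Gamma)$.
Then $E$ meets every circle $|z|=R$ with $R\ge R_0$.
Moreover, if $R_0\le R<R'$, then $E$ contains a \emph{crossing} of the annulus $R\le|z|\le R'$, that is, a compact connected subset of the annulus meeting both boundary circles.
Otherwise, by \cite[Theorem~5.2]{Na92}, the part of $\Gamma$ in the annulus would split into two disjoint compact sets, each meeting just one of the circles, and $\Gamma$ would be disconnected.

\begin{lemma}\label{L:circle}
Let $\Lambda\in\cA$, and suppose that $\Lambda(1)\ne0$ and $Q(1)\ne0$. For $n\ge1$, let
\[
W_n:=\{\Lambda((z-b)r): b\in\DD,~r\in\cP(E)\text{ monic},~\deg r=n-1,~\Lambda(r)\ne0\}.
\]
Then some $W_n$ contains a circle with centre $0$.
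\end{lemma}

\begin{proof}
The set $W_n$ is the union of the open disks with centre $\Lambda(zr)$ and radius $|\Lambda(r)|$. By \eqref{E:weak}, it is a non-empty open subset of $\CC^*$.
If $K\subset W_n$ is compact and $j\ge1$, then there exists $R$ such that
\begin{equation}\label{E:far}
(-a_1)\cdots(-a_j)K\subset W_{n+j}\qquad(a_1,\dots,a_j\in E,~|a_1|,\dots,|a_j|\ge R).
\end{equation}
This is because $K$ is covered by finitely many of the disks, and these change little when $r$ is replaced by $r(z)(1-z/a_1)\cdots(1-z/a_j)$.
We suppose that no $W_n$ contains a circle with centre $0$, and reach a contradiction in five steps.

\smallskip
\emph{Step 1: the sets $W_n$ omit rays or spirals.}
Let $H_0$ be the subgroup of $\CC^*$ generated by all limits in $\CC^*$ of ratios $a_\nu/a_\nu'$, where $a_\nu,a_\nu'\to\infty$ in $E$. Let $H$ be its closure in $\CC^*$.

We claim that $HW_n\ne\CC^*$ for all $n$.
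Otherwise, as $W_n$ is open, we have $H_0W_n=\CC^*$, so there are $h_1,\dots,h_l\in H_0$ and a compact set $K\subset W_n$ such that the interiors of the sets $h_iK$ cover $\TT$.
Using a common denominator, we can write $h_i=\lim_\nu A_{i,\nu}/B_\nu$, where all the $A_{i,\nu}$ and $B_\nu$ are products of the same number $j$ of points of $E$, and these points tend to infinity with $\nu$.
For large $\nu$, the sets $(A_{i,\nu}/B_\nu)K$ still cover $\TT$, and \eqref{E:far} gives $B_\nu\TT\subset W_{n+j}$. This proves the claim.

Since $E$ meets all large circles, $H$ has elements of every positive modulus.
As $H\ne\CC^*$, it follows that $H\cap\TT$ is the group of $N$th roots of unity for some $N\ge1$.
Thus $|h|\mapsto(h/|h|)^N~(h\in H)$ is a well-defined homomorphism of $(0,\infty)$ into $\TT$.
Its graph is closed, so it is continuous, and has the form $t\mapsto t^{iN\kappa}$ with $\kappa$ real.
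In other words, $H$ is the kernel of $\gamma^N$, where $\gamma:\CC^*\to\TT$ is the homomorphism
\[
\gamma(\zeta):=\zeta|\zeta|^{-1-i\kappa}.
\]
The claim now says that
\begin{equation}\label{E:omit}
\gamma^N(W_n)\ne\TT\qquad(n\ge1).
\end{equation}

\smallskip
\emph{Step 2: $\gamma^N(a)$ has a limit as $a\to\infty$ in $E$.}
By the definition of $H$, we have $\gamma^N(a/a')\to1$ as $a,a'\to\infty$ in $E$ with $|a|=|a'|$.
So, if there is no limit, then for some $\delta>0$ there are arbitrarily distant crossings whose images under $\gamma^N$ contain arcs of length $\delta$.
Apply \eqref{E:far} with $K$ a single point of $W_1$ and $j>2\pi/\delta$, letting $a_1,\dots,a_j$ range over such a crossing.
We get $\gamma^N(W_{1+j})=\TT$, contrary to \eqref{E:omit}.

\smallskip
\emph{Step 3: moving one zero.}
For each $n$, choose $\tau_n\in\TT\setminus\gamma^N(W_n)$.
We call the components of $\{\zeta\in\CC^*:\gamma^N(\zeta)\ne\tau_n\}$ the \emph{$n$-sectors}. They cover $W_n$.
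Each is the preimage under $\gamma$ of an open arc of length $2\pi/N$, and is simply connected.
For monic polynomials $r_1,r_2$ of degree $n$, write $r_1\sim r_2$ if $\Lambda(r_1)$ and $\Lambda(r_2)$ lie in the same $n$-sector.

Let $q\in\cP(E)$ be monic with $\Lambda(q)\ne0$, let $l\ge1$, and let $|c|<1/2$. Put $n:=l+\deg q$.
By \eqref{E:weak}, the function $g(b):=\Lambda((z-b)^lq)$ maps $\DD$ into $W_n$, and hence into a single $n$-sector.
By the Schwarz lemma and Koebe's one-quarter theorem, this sector contains the open disk with centre $g(c)$ and radius $|g'(c)|/8$.
Since $g'(c)=-l\Lambda((z-c)^{l-1}q)$, we obtain
\begin{equation}\label{E:move1}
(z-a)(z-c)^{l-1}q\sim(z-c)^lq\qquad(a\in\CC,~|a-c|<l/8).
\end{equation}
Taking $c=0$, and recalling that sectors omit $0$, we also obtain
\begin{equation}\label{E:large}
|\Lambda(z^lq)|\ge(l/8)|\Lambda(z^{l-1}q)|.
\end{equation}

Fix an integer $k>8(R_0+1)$. Suppose in addition that $l>k$ and $Q((z-c)^{l-3}q)\ne0$.
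Then \eqref{E:Q} shows that $\Lambda((z-a)(z-c)^{l-1}q)\in W_n$ for all $a\in E$.
As $\Gamma$ is connected and contains a point to which \eqref{E:move1} applies, it follows that
\begin{equation}\label{E:move2}
(z-a)(z-c)^{l-1}q\sim(z-c)^lq\qquad(a\in\Gamma).
\end{equation}

\smallskip
\emph{Step 4: $\gamma(a)$ has a limit as $a\to\infty$ in $E$.}
Consider finitely many polynomials of the form $q=(z-b)(z-b')$, where $b\in\DD$, $b'\in E$ and $\Lambda(q)Q(q)\ne0$.
We claim that the corresponding points $\gamma(\Lambda(z^kq))$ lie in one closed arc of length $2\pi/N$.

All but countably many $c$ with $|c|<1/2$ satisfy $Q((z-c)^iq)\ne0$ for all $i\ge0$ and all our $q$. Fix such a $c$, and an integer $j$ larger than all the numbers $8(|b'|+1)$.
If $a\in\Gamma$ is large enough, then $\Lambda((z-a)^{i'}q)$ and $Q((z-c)^i(z-a)^{i'}q)$ are non-zero whenever $0\le i,i'\le k+j$.
We may therefore apply \eqref{E:move2} $j$ times, and then \eqref{E:move1} twice (first to $b'$, then to $b$), to get
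\[
(z-a)^j(z-c)^kq\sim(z-c)^{k+j}q\sim(z-c)^{k+j+2}.
\]
The last polynomial is independent of $q$.
Hence the points $\gamma(\Lambda((1-z/a)^j(z-c)^kq))$ lie in one arc of length $2\pi/N$.
The claim follows on letting $a\to\infty$ and then $c\to0$.

Now suppose that $\gamma$ has two distinct cluster values $\omega_1,\omega_2$ at infinity along $E$. By Step~2, we have $\omega_1^N=\omega_2^N$, so $N\ge2$.
Choose $b_1,b_2\in\DD$ with $Q(z-b_i)\ne0$ such that the numbers $x_i:=\gamma(\Lambda(z^k(z-b_i)))$ have different $N$th powers. This is possible because $\Lambda(z^k(z-b))$ is a non-constant affine function of $b$.
Apply the claim to the four polynomials $(z-b_i)(z-b'_j)$, where $b_j'\to\infty$ in $E$ and $\gamma(b_j')\to\omega_j$.
In the limit, we see that the four points $x_i\omega_j$ lie in one closed arc of length $2\pi/N$.
Two distinct points of this arc with the same $N$th power must be its endpoints.
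So $\{x_1\omega_1,x_1\omega_2\}=\{x_2\omega_1,x_2\omega_2\}$, whence $x_1^N=x_2^N$, contrary to our choice.

\smallskip
\emph{Step 5: conclusion.}
Let $\omega$ be the limit found in Step~4. If $\kappa=0$, then $a/|a|\to\omega$ as $a\to\infty$ in $E$, which contradicts (E3). So $\kappa\ne0$.

We claim that there exist $\delta,M>0$ such that, if $|m|\ge M$, then each value $\omega e^{i\theta}$ with $|\theta|\le\delta$ is equal to $\gamma(a-m)$ for at least two points $a\in E\setminus\{m\}$.
To see this, let $a\in E$ with $|a|=|m|e^x$, where $x\ge1$. Then
\[
\gamma(a-m)=\gamma(a)\exp\bigl(i\im((1-i\kappa)\log(1-m/a))\bigr)
\quad\text{and}\quad
\frac ma=e^{-(1+i\kappa)x}\frac{\gamma(m)}{\gamma(a)}.
\]
Hence $\gamma(a-m)=\omega e^{i\theta(a)}$, where $\theta$ is continuous in $a$ and
\[
\theta(a)=\sqrt{1+\kappa^2}\,e^{-x}\sin(\kappa x+\alpha)+O(e^{-2x})+o(1).
\]
Here the real number $\alpha$ is independent of $a$, the implied constant depends only on $\kappa$, and the last term tends to zero as $m\to\infty$, uniformly in $a$.
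Let $x_1:=x_0+5\pi/|\kappa|$ and $\delta:=e^{-x_1}/2$. Choose first $x_0$ and then $M$ so large that the two error terms total less than $\delta$ when $x\ge x_0$ and $|m|\ge M$.
The interval $[x_0,x_1]$ contains two disjoint closed intervals of length $2\pi/|\kappa|$. On a crossing of either of the corresponding annuli, $\theta$ takes values above $\delta$ and below $-\delta$. The claim follows by connectedness.

Fix an integer $l\ge8M$, and set
\[
J_j:=\{\gamma(\Lambda(z^lq)):q\in\cP(E)\text{ monic},~\deg q=j,~\Lambda(q)\ne0\}\subset\gamma(W_{l+j}).
\]
For $q$ as in this definition, $m:=\Lambda(z^{l+1}q)/\Lambda(z^lq)$ satisfies $|m|\ge M$, by \eqref{E:large}.
We have $\Lambda(z^l(z-a)q)=-(a-m)\Lambda(z^lq)$, and $\Lambda((z-a)q)=0$ for only one value of $a$.
By the claim, $J_{j+1}$ contains $-\omega e^{i\theta}J_j$ whenever $|\theta|\le\delta$.
As $J_0$ is non-empty, $J_j=\TT$ for large $j$. This contradicts \eqref{E:omit}.
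\end{proof}

The circle provided by Lemma~\ref{L:circle} yields estimates for the moments, uniformly in a neighbourhood of $\Lambda$.
For a linear functional $L$, write $\|L\|_n:=\max_{0\le j\le n}|L(z^j)|$.

\begin{lemma}\label{L:moments}
Let $\Lambda$ be as in Lemma~\ref{L:circle}. Then there exist $n\ge1$ and $\epsilon,C>0$ such that every $L\in\cA$ with $\|L-\Lambda\|_n\le\epsilon$ satisfies
\[
|L(z^k)|\le C^{k+1}k!\qquad(k\ge0).
\]
\end{lemma}

\begin{proof}
Let $W_n$ contain the circle $|\zeta|=R$. We first show that there exist $\epsilon,C_0>0$ such that
\begin{equation}\label{E:next}
L\in\cA,~\|L-\Lambda\|_n\le2\epsilon\ \Rightarrow\ \|L\|_{n+1}\le C_0.
\end{equation}
If not, there are $L_\nu\in\cA$ with $\|L_\nu-\Lambda\|_n\to0$ and $c_\nu:=L_\nu(z^{n+1})\to\infty$.
For large $\nu$, choose $a_\nu\in E$ with $|c_\nu/a_\nu|=R$.
Along a subsequence, $c_\nu/a_\nu$ converges to a point $\Lambda((z-b)r)$, with $b,r$ as in the definition of $W_n$.
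Setting $q_\nu:=(1-z/a_\nu)r$, we then have
\[
L_\nu(q_\nu)\to\Lambda(r)
\quad\text{and}\quad
L_\nu(zq_\nu)\to\Lambda(zr)-\Lambda((z-b)r)=b\Lambda(r).
\]
As $|b|<1$ and $\Lambda(r)\ne0$, this contradicts \eqref{E:ineq}, and so \eqref{E:next} holds.

Now let $L\in\cA$ with $\|L-\Lambda\|_n\le\epsilon$, let $k\ge1$, and choose $a\in E$ with $|a|=R_0+kC_0/\epsilon$.
Put $L_j(p):=L((1-z/a)^jp)$. These functionals belong to $\cA$.
By \eqref{E:next}, as long as $\|L_j-\Lambda\|_n\le2\epsilon$ we have $\|L_{j+1}-L_j\|_n\le C_0/|a|\le\epsilon/k$.
By induction, $\|L_j-\Lambda\|_n\le2\epsilon$, and hence $|L_j(1)|\le C_0$, for $0\le j\le k$.
Expanding $z^k=a^k(1-(1-z/a))^k$, we get $|L(z^k)|\le C_0(2|a|)^k$. As $k^k\le e^kk!$, the result follows.
\end{proof}

We can now introduce the transform
\[
F_L(s):=\sum_{k\ge0}L(z^k)\frac{(-s)^k}{k!}.
\]
The transform of $L_q$ is $q(-d/ds)F_L$. We write $F:=F_\Lambda$ and, for $s$ in the disk of convergence of $F$, define
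\[
\Lambda^s(p):=\bigl(p(-d/ds)F\bigr)(s)\qquad(p\in\CC[z]).
\]
Formally $\Lambda^s(p)=\Lambda(e^{-sz}p)$, and the transform of $\Lambda^s$ is $F(s+\cdot)$.
Let $\cC$ be the closure of $\{\Lambda_q:q\in\cP(E)\}$ in the (metrizable) topology of pointwise convergence.
Then $\cC\subset\cA$, and $L_q\in\cC$ whenever $L\in\cC$ and $q\in\cP(E)$.

The next lemma depends on approximating exponentials by members of $\cP(E)$. Approximation by polynomials with restricted zeros is classical; see \cite{Ko51,LP14}.

\begin{lemma}\label{L:translate}
Let $\Lambda$ be as in Lemma~\ref{L:circle}. Then there exists $\rho>0$ such that
\begin{equation}\label{E:rho}
F\text{ is holomorphic on }\rho\DD,\quad\text{and}\quad\Lambda^s\in\cC\text{ for all }s\in\rho\DD.
\end{equation}
\end{lemma}

\begin{proof}
Take $n,\epsilon$ from Lemma~\ref{L:moments}. There exist $\rho,M>0$ such that, for all $L\in\cA$ with $\|L-\Lambda\|_n\le\epsilon$, the function $F_L$ is holomorphic on $4\rho\DD$ and satisfies $|F_L''|\le M$ there.
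Reducing $\rho$, we may suppose that $\|\Lambda^s-\Lambda\|_n\le\epsilon/2$ for $|s|\le\rho$.

Fix $\sigma\in\rho\DD$, and let $0<\eta<\rho-|\sigma|$.
By (E3), the convex hull of $\{a\in E:|a|\ge3/\eta\}$ is $\CC$.
So $\overline\sigma/\eta$ is a convex combination $\sum_1^3\mu_ia_i$ of three points of this set.
With $\lambda_i:=\eta\mu_i|a_i|^2$, we have
\[
\sum_{i=1}^3\lambda_i/a_i=\sigma\quad\text{and}\quad\sum_{i=1}^3\lambda_i/|a_i|^2=\eta.
\]
Form a list $t_1,\dots,t_J$ by writing down $1/a_i$ at each of the times $l/\lambda_i$, where $l$ is an integer with $1\le l\le\lambda_i$, breaking ties arbitrarily.
At time $\theta\in[0,1]$, the number of copies of $1/a_i$ already written differs from $\theta\lambda_i$ by at most one.
The partial sums $\sigma_j:=t_1+\dots+t_j$ therefore satisfy
\[
|\sigma_j|\le|\sigma|+\eta<\rho\quad\text{and}\quad|\sigma_J-\sigma|\le\eta,
\]
and also $\sum_j|t_j|^2\le\eta$.

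Let $L_j(p):=\Lambda((1-t_1z)\cdots(1-t_jz)p)$, and let $F_j$ be its transform. Then $L_j\in\cC$ and $F_j=F_{j-1}+t_jF_{j-1}'$.
If $\|L_{j-1}-\Lambda\|_n\le\epsilon$, then by Taylor's formula
\[
|F_j(s-\sigma_j)-F_{j-1}(s-\sigma_{j-1})|\le M|t_j|^2\qquad(|s|\le2\rho).
\]
Thus, if $\|L_i-\Lambda\|_n\le\epsilon$ for all $i<j$, then $|F_j(s)-F(s+\sigma_j)|\le M\eta$ for $|s|\le\rho$, and Cauchy's estimates give
\begin{equation}\label{E:cauchy}
|L_j(z^k)-\Lambda^{\sigma_j}(z^k)|\le k!\rho^{-k}M\eta\qquad(k\ge0).
\end{equation}
Provided that $\eta$ is small enough, independently of $j$, this implies that $\|L_j-\Lambda\|_n\le\epsilon$.
By induction, \eqref{E:cauchy} holds for $j=J$. Letting $\eta\to0$, we conclude that $\Lambda^\sigma\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:GKZ}]
If $Q$ vanishes identically, then $\Lambda(p)=0$ implies $\Lambda(zp)=0$. In this case there exists $w$ such that $\Lambda(zp)=w\Lambda(p)$ for all $p$, and so $\Lambda(p)=\Lambda(1)p(w)$.

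Suppose, for a contradiction, that $Q\not\equiv0$.
The members of $\cP(\DD)$ of degree $n$ form a non-empty open subset of the space of polynomials of degree at most $n$.
Hence $\Lambda(q)Q(q)\ne0$ for some $q\in\cP(\DD)$.
Replacing $\Lambda$ by $\Lambda_q$, we may suppose that $\Lambda(1)Q(1)\ne0$.
By Lemma~\ref{L:translate}, statement \eqref{E:rho} holds for some $\rho>0$.
We shall show that, whenever it holds for $\rho$, it also holds for $2\rho$.

Let $q\in\cP(E)$, and let $h$ be the transform of $\Lambda_q$. Since $h(s)=\Lambda^s(q)$ and $\Lambda^s\in\cA$, we have
\begin{equation}\label{E:hh}
|h|\le|h'|\quad\text{on }\rho\DD.
\end{equation}
We claim that, if $h\not\equiv0$, then $h'$ has no zeros in $\rho\DD$.
Indeed, if $h'(s_0)=0$, then \eqref{E:hh} gives $h(s)=A(s-s_0)^j+\cdots$, with $A\ne0$ and $j\ge2$.
Let $t\to0$ with $1/t\in E$. Then
\[
t^{-j}(h+th')(s_0+tv)\to Av^{j-1}(v+j),
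\]
locally uniformly in $v$. The limit has a critical point at $v=1-j$, where it is non-zero.
By Hurwitz's theorem, for small $t$ the function $h+th'$ also has a critical point at which it is non-zero.
This contradicts \eqref{E:hh}, applied with $(1-tz)q$ in place of $q$, and proves the claim.
In particular $F'$ has no zeros in $\rho\DD$.

Fix $s\in\rho\DD$. Choose $q_\nu\in\cP(E)$ with $\Lambda_{q_\nu}\to\Lambda^s$, and let $h_\nu$ be the transform of $\Lambda_{q_\nu}$.
Then $h_\nu^{(k)}(0)\to F^{(k)}(s)$ for each $k$.
By the claim, and by \eqref{E:hh} applied to $zq_\nu$, the functions $h_\nu'/h_\nu''$ are holomorphic, zero-free and bounded by $1$ on $\rho\DD$ for large $\nu$.
Their values at $0$ are bounded away from zero.
By the theorems of Montel and Hurwitz, a subsequence of $h_\nu''/h_\nu'$ converges locally uniformly on $\rho\DD$.
Integrating, we see that the same subsequence of $h_\nu$ converges locally uniformly on $\rho\DD$, to a function equal to $F(s+\cdot)$ near $0$.

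Thus $F$ extends holomorphically to each disk $s+\rho\DD$ with $s\in\rho\DD$.
The extensions agree, since two such disks that overlap both contain the midpoint of their centres.
So $F$ is holomorphic on $2\rho\DD$. Also, if $s'\in\rho\DD$, then along the subsequence we have $(\Lambda^{s'})_{q_\nu}\to\Lambda^{s+s'}$, so $\Lambda^{s+s'}\in\cC$.
This proves \eqref{E:rho} for $2\rho$.

It follows that $F$ is entire, that $F'$ has no zeros, and that $|F|\le|F'|$ everywhere.
By Liouville's theorem, $F/F'$ is constant, so $F(s)=ce^{-ws}$ for some $c,w\in\CC$.
But then $\Lambda(z^k)=cw^k$ for all $k$, and $Q(1)=0$. This is the required contradiction.
\end{proof}

\section{Applications to stability preservers}\label{S:preservers}

As in \cite{MR15}, we pass from functionals to linear maps by composing with point evaluations.
Some extra work is needed, because we allow the map to annihilate members of $\cP(E)$. This is the reason for including \eqref{E:weak} in Theorem~\ref{T:GKZ}.
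We write $\CC^V$ for the space of all complex-valued functions on a set $V$.

\begin{theorem}\label{T:linmap}
Let $E$ be a closed set satisfying (E1)--(E3), and let $V$ be a set.
Let $T:\CC[z]\to\CC^V$ be a linear map of rank at least two such that, for each $q\in\cP(E)$, the function $Tq$ is either nowhere zero or identically zero.
Then there exist $\phi:V\to\CC\setminus E$ and $\psi:V\to\CC^*$ such that
\[
Tp=\psi\cdot(p\circ\phi)\qquad(p\in\CC[z]).
\]
\end{theorem}

\begin{proof}
We may again suppose that $D=\DD$.
Choose a two-dimensional space of linear functionals on $\CC[z]$ that factor through $T$.
Those of its members that vanish on some non-zero ideal form a subspace, so they all vanish on a single non-zero ideal $p_0\CC[z]$. Let $Z$ be the finite set of zeros of $p_0$.
If $q\ne0$ and $T$ has rank at most one on $q\CC[z]$, then some non-zero functional in our space vanishes on $q\CC[z]+p_0\CC[z]$, and so $q$ has a zero in $Z$.

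Fix $v\in V$, and set $\Lambda(p):=(Tp)(v)$. We claim that $|\Lambda(q)|\le|\Lambda(zq)|$ for all $q\in\cP(E\setminus Z)$.
Suppose that this fails for $q$. Given $j$, it then also fails for $qu$, where $u:=(1-t_1z)\cdots(1-t_jz)$, whenever the $t_i$ are small and $1/t_i\in E$.
Thus $\Lambda((z-b)qu)=0$ for some $b\in\DD$, and by hypothesis $T((z-b)qu)=0$. Hence
\[
T(zqu)\wedge T(qu)=0.
\]
This is a polynomial identity in $t_1,\dots,t_j$, valid on a product of infinite sets, so it holds for all $u\in\CC[z]$ with $u(0)=1$.
We have $Tq\ne0$ and $T(zq)=bTq$ for some $b$. Taking $u:=1+tz^k$, where $k\ge1$, and extracting the coefficient of $t$, we get
\[
\bigl(T(z^{k+1}q)-bT(z^kq)\bigr)\wedge Tq=0.
\]
By induction, every $T(z^kq)$ is a multiple of $Tq$. This is impossible, since $q$ has no zeros in $Z$, and the claim is proved.

By continuity, $\Lambda$ satisfies \eqref{E:ineq} with $E$ replaced by the closure of $E\setminus Z$.
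That set differs from $E$ only by finitely many isolated points, so it satisfies (E1)--(E3).
By Theorem~\ref{T:GKZ}, there are numbers $\psi(v),\phi(v)$ such that $(Tp)(v)=\psi(v)p(\phi(v))$ for all $p$.
As $T\ne0$, the function $\psi=T1$ is not identically zero, so it is nowhere zero.
As $T$ has rank at least two, $\phi$ is non-constant.
So, for each $a\in E$, the function $T(z-a)=\psi\cdot(\phi-a)$ is not identically zero, and is therefore nowhere zero.
\end{proof}

Let $U\subset\CC$. A polynomial is \emph{$U$-stable} if it has no zeros in $U$.
A linear operator $T:\CC[z]\to\CC[z]$ \emph{preserves $U$-stability} if it maps each $U$-stable polynomial either to a $U$-stable polynomial or to zero.
The problem of describing such operators goes back to Laguerre, P\'olya and Schur.
Borcea and Br\"and\'en \cite{BB09a} solved it when the complement of $U$ is a closed circular domain, a circle or a line, Melamud \cite{Me11} when it is an open circular domain, and Br\"and\'en and Chasse \cite{BC17} when it is a strip. See also Leake \cite{Le17} for intervals and rays.

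Two kinds of preserver exist for every $U$.
The first are the operators $p\mapsto\lambda(p)\psi$, where $\lambda$ is a linear functional and $\psi$ is $U$-stable.
The second are the weighted composition operators $p\mapsto\psi\cdot(p\circ\phi)$, where $\psi$ is $U$-stable and $\phi$ is a polynomial with $\phi(U)\subset U$.
Let us call $U$ \emph{rigid} if there are no others.
Gibson and Lamoureux \cite{GL15} proved that every bounded set with non-empty interior is rigid.
They observed that differentiation is a preserver when the complement of $U$ is convex, and asked for a characterization of the rigid regions.
The next theorem supplies one under mild hypotheses, with no regularity assumption on the boundary.

\begin{theorem}\label{T:rigid}
Let $U$ be a non-empty open subset of $\CC$ that is not dense.
Suppose that $U$ is a finitely connected domain or, more generally, that $\CC\setminus U$ either is bounded or has an unbounded component.
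Then $U$ is rigid if and only if it contains no half-plane.
\end{theorem}

\begin{proof}
Let $E:=\CC\setminus U$, so that the $U$-stable polynomials are the members of $\cP(E)$.
The first hypothesis does imply the second: each bounded component of $E$ is also a component of $E\cup\{\infty\}$, so a finitely connected domain has only finitely many of them.
As $U$ is not dense, $E$ contains a closed disk, say with centre $b$ and radius $\epsilon>0$.

Suppose that $U$ contains a half-plane. Take $x,y$ as in \eqref{E:reflect}, and define
\[
(Tp)(z):=p(x)(z-b)-\epsilon p(y).
\]
If $q\in\cP(E)$, then the only zero of $Tq$ is $b+\epsilon q(y)/q(x)$, which lies in $E$.
So $T$ is a preserver of rank two. The rank of a weighted composition operator is either infinite or at most one, and therefore $U$ is not rigid.

Suppose now that $U$ contains no half-plane. Then $E$ satisfies (E1)--(E3).
Let $T$ preserve $U$-stability. If $T$ has rank at most one, then it is of the first kind, because $\cP(E)$ spans $\CC[z]$.
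Otherwise, Theorem~\ref{T:linmap} with $V:=U$ gives $Tp=\psi\cdot(p\circ\phi)$ on $U$, where $\psi=T1$ is $U$-stable and $\phi=(Tz)/\psi$ is a rational function with $\phi(U)\subset U$.
Since $\psi\phi^k=T(z^k)$ is a polynomial for every $k$, the function $\phi$ has no finite poles. Thus $T$ is of the second kind.
\end{proof}

In particular, every convex domain other than a half-plane or the whole plane is rigid.
So is every simply connected domain whose complement is a thickened spiral winding infinitely often on its way to infinity, however thin it is and however slowly it turns.
In a given example, it only remains to find the polynomial self-maps of $U$.
For instance, if $U=\{z:|\im z|<1\}$, then Schwarz's lemma shows that $\phi'$ is bounded on the real axis. The preservers of rank at least two are therefore exactly the operators
\[
(Tp)(z)=\psi(z)p(\alpha z+\beta),
\]
where $\psi$ is $U$-stable, $\alpha$ is real and non-zero, and $|\alpha|+|\im\beta|\le1$.

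\section{Extensions to other domains}\label{S:other}

For products of half-planes, Borcea and Br\"and\'en \cite{BB09b} found a large supply of stability preservers.
Our next result shows that this supply disappears when the half-planes are replaced, for example, by sectors of any opening less than $\pi$.
The proof ends with the common-multiple argument of \cite[Theorem~1.2]{MR15}.

\begin{theorem}\label{T:several}
Let $E_1,\dots,E_d\subset\CC$ satisfy (E1)--(E3), and suppose that each is the closure of its interior.
Let $U:=\prod_j(\CC\setminus E_j)$, and let $V$ be a set.
Let $T:\CC[z_1,\dots,z_d]\to\CC^V$ be a linear map of rank at least two such that $Tq$ is nowhere zero or identically zero whenever $q$ has no zeros in $U$.
Then there exist $\phi:V\to\CC^d$ and $\psi:V\to\CC^*$ such that
\[
Tp=\psi\cdot(p\circ\phi)\qquad(p\in\CC[z_1,\dots,z_d]).
\]
\end{theorem}

\begin{proof}
Choose $n$ such that $T$ has rank at least two on the space $X$ of polynomials of degree at most $n$ in each variable.
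Let $S$ be the set of products $q_1(z_1)\cdots q_d(z_d)$, where $q_j$ has degree at least $n$ and all its zeros in the interior of $E_j$. This set spans $\CC[z_1,\dots,z_d]$.

We first show that $Tq\ne0$ for $q\in S$, using a perturbation argument from \cite{BB09a}.
If $p\in X$, then $p/q$ is bounded on $U$, so $q+\epsilon p$ has no zeros in $U$ for small $\epsilon$.
If $Tq=0$, it follows that every function in $T(X)$ is nowhere zero or identically zero. Evaluation at a point of $V$ is then injective on $T(X)$, contrary to the choice of $n$.

Fix $v\in V$ and $j\in\{1,\dots,d\}$, and set $\Lambda(p):=(Tp)(v)$. Then $\Lambda$ is non-zero on $S$.
For $q\in S$, the functional $p\mapsto\Lambda(p(z_j)q)$ on $\CC[z]$ is non-zero on the polynomials with all their zeros in the interior of $E_j$.
As \eqref{E:weak} is equivalent to a non-strict inequality, this functional satisfies \eqref{E:weak} on $\cP(E_j)$, by continuity.
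By Theorem~\ref{T:GKZ}, there is a number $w_j(q)$ such that
\[
\Lambda(z_j^kq)=w_j(q)^k\Lambda(q)\qquad(k\ge0).
\]

Given $i$, consider the rational function
\[
f(a):=\Lambda(z_j(z_i-a)q)/\Lambda((z_i-a)q).
\]
It satisfies $f(\infty)=w_j(q)$, and $f(a)=w_j((z_i-a)q)$ for $a$ in the interior of $E_i$.
Consequently $f(a)^k\Lambda((z_i-a)q)=\Lambda(z_j^k(z_i-a)q)$ is a polynomial in $a$ for every $k$.
So $f$ has no poles, and is constant.
Thus $w_j(q)$ is unchanged when $q$ is multiplied by such a factor $z_i-a$, and it follows that
\[
w_j(q)=w_j(q\tilde q)=w_j(\tilde q)\qquad(q,\tilde q\in S).
\]
Call this common value $w_j$. As $S$ spans, $\Lambda(z_jp)=w_j\Lambda(p)$ for all $p$ and all $j$.
Hence $\Lambda(p)=\Lambda(1)p(w_1,\dots,w_d)$, where $\Lambda(1)\ne0$ because $\Lambda\ne0$.
\end{proof}

We now return to one variable, and show that Theorem~\ref{T:rigid} does not extend to all infinitely connected domains.

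\begin{theorem}\label{T:example}
Let $E$ be the union of the closed disks of radius $1$ with centres $i^k\exp(2^k)~(k\ge1)$, and let $U:=\CC\setminus E$.
Then there is a linear functional that is non-zero on $\cP(E)$ and is not a multiple of a point evaluation.
The domain $U$ contains no half-plane, but it is not rigid.
\end{theorem}

\begin{proof}
We set $\Lambda(1):=1$ and choose $\Lambda(z^n)$ inductively.
Suppose that $\Lambda$ has been defined, and is non-zero on $\cP(E)$, in degrees less than $n$.
By compactness, $|\Lambda((1-t_1z)\cdots(1-t_{n-1}z))|$ lies between two positive constants when $t_1,\dots,t_{n-1}\in\{0\}\cup\{1/a:a\in E\}$.

Let $r\in\cP(E)$ be monic, with zeros $a_1,\dots,a_n$ in order of increasing modulus, and write $r=(z-a_n)\tilde r$. Then
\[
\Lambda(z^n-r)=a_n\Lambda(\tilde r)+O(|a_1\cdots a_{n-1}|).
\]
Apart from a bounded set of values, we therefore have
\[
\log|\Lambda(z^n-r)|=\log|a_1\cdots a_n|+O(1)=2^{k_1}+\dots+2^{k_n}+O(1)
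\]
for some positive integers $k_1,\dots,k_n$, with implied constants independent of $r$.
The sums of $n$ powers of $2$ have density zero, so the numbers $\Lambda(z^n-r)$ omit a whole circle.
Choosing $\Lambda(z^n)$ on this circle ensures that $\Lambda(r)\ne0$ for all these $r$.
When $n=2$, we also arrange that $\Lambda(z^2)\ne\Lambda(z)^2$. This gives the required functional.

Clearly $E$ lies in no half-plane. Let $b$ be the centre of one of the disks, and define
\[
(Tp)(\zeta):=\Lambda((z-b)p)(\zeta-b)-\Lambda(p).
\]
If $q\in\cP(E)$, then $|\Lambda((z-b)q)|\ge|\Lambda(q)|>0$, so the zero of $Tq$ lies in $E$.
Thus $T$ preserves $U$-stability, and it has rank two because $\Lambda(z^2)\ne\Lambda(z)^2$.
\end{proof}

\begin{remarks}
(i) Among open sets $U$, there are two classes for which we have not answered the question of Gibson and Lamoureux.
The first consists of the sets whose complement is unbounded but has only bounded components.
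Theorem~\ref{T:example} shows that the half-plane criterion is false for this class, and we do not know what should replace it.

(ii) The second consists of the dense sets, such as slit domains.
Both directions of our proof of Theorem~\ref{T:rigid} use a disk in the complement of $U$.
Does Theorem~\ref{T:GKZ}, for functionals that are non-zero on $\cP(E)$, remain true without (E1)?
\end{remarks}

\end{document}
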